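# Doubly-Periodic Solutions of the Class I Infinitely Extended Nonlinear Schrödinger Equation and Their Nonlinear Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, to all orders, the three-parameter family of doubly-periodic solutions of the infinitely extended nonlinear Schrödinger equation. We then determine exactly which of these waves are orbitally stable against perturbations with $N$ times their period. The answer does not depend on the coefficients of the equation, provided the solution does not reduce to a travelling wave. For $N=1$, a wave is stable if and only if its most compressed profile has non-negative area. For $N\ge2$, type-B waves are never stable, while type-A waves are stable in an explicit region that is non-empty for every $N$.

## I. Introduction

Integrable evolution equations provide exact descriptions of modulation instability and recurrence in optical fibres and on water. The basic model is the focusing nonlinear Schrödinger equation (NLSE) [1],

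$$iu_\xi+u_{\tau\tau}+2|u|^2u=0. \tag{1}$$

Higher-order effects can be included without losing integrability through its class I extension [2],

$$i\psi_x+\sum_{n=1}^\infty\left(\alpha_{2n}K_{2n}[\psi]-i\alpha_{2n+1}K_{2n+1}[\psi]\right)=0. \tag{2}$$

Here $x$ is the evolution variable, $K_2=\psi_{tt}+2|\psi|^2\psi$, $K_3=\psi_{ttt}+6|\psi|^2\psi_t$, and so on. We take real coefficients with $|\alpha_n|^{1/n}\to0$. This covers every finite truncation, as well as infinite equations such as $\alpha_n=1/n!$.

Akhmediev, Eleonskii and Kulagin found a three-parameter family of doubly-periodic solutions of Eq. (1) [3]. It was analysed further in [4,5] and written in Weierstrass functions by Conte [6]. Crabb and Akhmediev extended a one-parameter subfamily to Eq. (2), inferring the general coefficients from the lowest orders [7]. Periodic genus-two solutions of the hierarchy were also constructed by Matveev and Smirnov [8].

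Much less is known about the stability of these waves. Pelinovsky computed linear growth rates numerically for the one-parameter NLSE solutions [9], and similar computations exist at fourth and fifth order [10]. Orbital stability theorems are available for elliptic standing waves of the NLSE [11], and for real travelling waves of the mKdV equation that have the same spectral curves as ours [12]. We know of no necessary and sufficient condition for doubly-periodic waves, even for Eq. (1).

In this work, we first obtain the whole three-parameter family for Eq. (2) in explicit form, which in particular proves the formulas of [7]. Our main result, Theorem 2, then settles the nonlinear stability of this family for all coefficients and all multiples of the period.

Several ideas come from earlier work. The link between complex double points and homoclinic orbits is due to Ercolani, Forest and McLaughlin [13]. The stable half of our argument is close in principle to the Arnold–Liouville theorem of Kappeler and Topalov [14]. Period-preserving deformations are due to Grinevich and Schmidt [15]. What we add is an exact count of the double points, and a proof that they destabilise the wave even when their linear growth rates vanish.

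## II. Doubly Periodic Solutions

### A. The operators $K_n$

For a smooth function $f(t)$, let

$$U=\begin{pmatrix}\lambda&f\\-f^*&-\lambda\end{pmatrix}.$$

There is a unique formal series $R[f]=\sigma_3+O(1/\lambda)$ with $R_t=[U,R]$ and $R^2=I$. It generates the operators of the hierarchy [16]:

$$R_{12}=\sum_{n\ge0}2^{-n}K_n[f]\lambda^{-n-1},\qquad K_0=f,\quad K_1=f_t .$$

Define the entire function

$$D(\lambda)=\sum_{n\ge1}\left[i\alpha_{2n}(2\lambda)^{2n}+\alpha_{2n+1}(2\lambda)^{2n+1}\right],$$

and let $[\cdot]_+$ select the non-negative powers in a Laurent series at large $\lambda$. Then Eq. (2) is the compatibility condition of

$$\Psi_t=U\Psi,\qquad \Psi_x=V\Psi,\qquad V=\tfrac12[DR]_+ . \tag{3}$$

This holds term by term, and for the whole sum whenever $R$ converges at large $\lambda$. Replacing $\lambda$ by $-\lambda^*$ and taking the adjoint preserves $R$ and changes the signs of $U$ and $V$. Throughout, $z=\lambda^2$.

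### B. Type-A and type-B solutions

The three parameters are the zeros of

$$P(z)=(z-z_1)(z-z_2)(z-z_3)=z^3-e_1z^2+e_2z-e_3 .$$

For **type A**, $z_1>0$ and $z_3=z_2^*$ is not real. For **type B**, $0<z_1<z_2<z_3$.

Let $Z(s)=\wp(s)+e_1/3$ satisfy $Z'^2=4P(Z)$, and let $\zeta$ be the associated Weierstrass zeta function. Denote the least real and imaginary periods by $L$ and $iL'$. As $\sigma$ runs over $(0,L')$, the function $Z(i\sigma)$ rises from $-\infty$ to $z_1$ and falls back. The NLSE solutions are

$$u=(Q+i\delta)e^{i\theta},\qquad Q=i\left[\zeta(\tau+i\gamma)-\zeta(\tau-i\gamma)-\zeta(2i\gamma)\right], \tag{4}$$

where the real functions $\gamma,\delta,\theta$ of $\xi$ obey

$$\delta^2=Z(2i\gamma),\quad \gamma_\xi=2\delta,\quad \delta_\xi=2iZ'(2i\gamma),\quad \theta_\xi=2e_1-4\delta^2. \tag{5}$$

We take $\delta=\theta=0$ and $0<\gamma<L'/4$ at $\xi=0$. The point $(\gamma,\delta)$ travels round a single closed curve in the strip $0<\gamma<L'/2$, so $Q$ is real and regular. Since $\delta_\xi^2=-16P(\delta^2)$, the period in $\xi$ is

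$$X=\frac12\int_0^{z_1}\frac{dz}{\sqrt{-zP(z)}}=\frac{K(\tilde m)}{\sqrt{z_2(z_3-z_1)}},\qquad \tilde m=\frac{z_1(z_3-z_2)}{z_2(z_3-z_1)}. \tag{6}$$

The complete elliptic integrals $K$ and $E$ are written as functions of the squared modulus. For type A, the last expression for $X$ is continued analytically from small $z_1$.

The profile $u(0,\tau)$ is real. The duplication formula $2\zeta(s)-\zeta(2s)=\sum_j\sqrt{Z(2s)-z_j}$ gives $u(0,0)=\sum_j\sqrt{z_j}$. This is the peak amplitude of the wave, so $\xi=0$ is the point of greatest compression.

Let $\mathcal T$ be the compact set of all profiles $e^{i\theta_0}u(\xi_0,\cdot+\tau_0)$, and let $y=\sqrt{P(\lambda^2)}\sim\lambda^3$. The next lemma is a form of the reduction in [5], which we prove because we need both directions.

**Lemma 1.** *The function (4) solves Eq. (1). A smooth function $f$ belongs to $\mathcal T$ if and only if $yR[f]$ is a polynomial in $\lambda$.*

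*Proof.* With $g=(|f|^2-e_1)/2$, the matrix $W=[yR]_+$ has entries

$$W_{11}=-W_{22}=\lambda(z+g)+\tfrac14(f'f^*-ff'^*),$$

$$W_{12}=(z+g)f+\tfrac12\lambda f'+\tfrac14f'',\qquad W_{21}=-(z+g)f^*+\tfrac12\lambda f'^*-\tfrac14f''^* .$$

By uniqueness of $R$, the series $yR$ is a polynomial exactly when $W'=[U,W]$ and $W^2=P(z)I$. The first condition reads $K_3[f]=2e_1f'$.

Suppose that $f=(Q+i\delta)e^{i\theta}$, with $Q$ any real function and $\delta,\theta$ constant. Put

$$\mu=-g+\tfrac i2Q',\qquad h(z)=(z+g)Q+\tfrac14Q'' .$$

Then $\mu'=2ih(\mu)$ identically. The first condition says that $h(\delta^2)$ is constant. The second becomes

$$P(z)+h(z)^2=(z-\delta^2)(z-\mu)(z-\mu^*), \tag{7}$$

and implies the first on setting $z=\delta^2$.

Now take $Q$ from (4). The arguments $\tau+i\gamma$, $-\tau+i\gamma$ and $-2i\gamma$ sum to zero. By the addition theorems [17], the corresponding points $(Z,Z')$ lie on a line of slope $2iQ$, and their three values of $Z$ sum to $e_1-Q^2$. Together with $Q'=2\operatorname{Im}Z(\tau+i\gamma)$, this gives $\mu=Z(\tau+i\gamma)$. The line is therefore $Z'=2ih(Z)$, which proves (7) and shows that $4h(\delta^2)=2iZ'(2i\gamma)$. Hence

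$$\delta_\xi=Q''+2Q^3+(6\delta^2-2e_1)Q,\qquad Q_\xi=2\delta(e_1-Q^2-3\delta^2),$$

where the second equation follows by differentiating (4). With $\theta_\xi$ from (5), these are the real and imaginary parts of Eq. (1).

Conversely, let $yR[f]$ be a polynomial. Then $f$ is analytic. It is not constant, since otherwise $W=(z+g)U$ and $P$ would have a double zero. The coefficient of $\lambda$ in $W^2$ is $(f''f'^*-f''^*f')/8$, and it must vanish. Thus $f$ moves along a straight line and has the form considered above.

Equation (7) gives $\mu'^2=4P(\mu)$, so $\mu=Z(\tau+i\gamma)$ after a translation. The line $Z'=2ih(Z)$ meets the cubic at the arguments $\pm\tau+i\gamma$, and hence also at $-2i\gamma$. It follows that $\delta^2=Z(2i\gamma)$, and the slope of the line gives (4). Finally, $\gamma\to\gamma+L'$ preserves $Q$, while $\gamma\to-\gamma$ changes its sign, which can be absorbed in $\theta$ and $\delta$. We may therefore take $0<\gamma<L'/2$. ∎

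### C. The coefficients to all orders

Define $C_n$ by

$$\sum_{n\ge0}C_nw^n=\prod_{j=1}^3(1-4z_jw)^{-1/2}. \tag{8}$$

**Theorem 1.** *Equation (2) has the solution*

$$\psi(x,t)=e^{i\phi x}\,u(\beta x,\,t+vx), \tag{9}$$

*where*

$$\beta=\sum_{n\ge1}C_{n-1}\alpha_{2n},\qquad v=\sum_{n\ge1}C_n\alpha_{2n+1},\qquad \phi=\sum_{n\ge1}(C_n-C_1C_{n-1})\alpha_{2n}. \tag{10}$$

*Proof.* We shall need the argument in slightly greater generality. Call a monic sextic $\mathcal P(\lambda)$ *symmetric* if its zeros are simple, lie off the imaginary axis, and form a set invariant under $\lambda\to-\lambda^*$. Put $y=\sqrt{\mathcal P}$, and let $u$ be any NLSE solution for which $W=yR[u]$ is a polynomial. Division by $y$ gives

$$D=yG+4i\beta\lambda^2+2v\lambda+i\phi+O(1/\lambda),\qquad G=[D/y]_+ . \tag{11}$$

The function $G$ is entire, and $\beta,v,\phi$ are real by symmetry. Therefore

$$V=\tfrac12GW+\beta\,[2i\lambda^2R]_++vU+\tfrac i2\phi\sigma_3. \tag{12}$$

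Since $W_t=[U,W]$, the first term drops out of the compatibility condition. Equation (2) reduces to $\psi_x=i\beta K_2+v\psi_t+i\phi\psi$, which is satisfied by (9).

For $\mathcal P=P(\lambda^2)$, Lemma 1 applies and $1/y=\sum_n4^{-n}C_n\lambda^{-2n-3}$. The coefficients of $\lambda^{-1}$, $\lambda^{-2}$ and $\lambda^{-3}$ in $D/y$ then give (10). All the series converge because $C_n$ grows at most geometrically. ∎

When $\beta\ne0$, the modulus $|\psi|$ has the independent periods $(0,L)$ and $(X/\beta,-vX/\beta)$ in the $(x,t)$-plane. When $\beta=0$, it is a travelling wave.

## III. Stability of Solutions

### A. The criterion

Fix an integer $N\ge1$ and put $\ell=NL$. We consider solutions of period $\ell$ in $t$ that are smooth in $t$ and continuously differentiable in $x$, and for which the series in (2) converges uniformly in $t$.

The wave is **stable** if, for each $\varepsilon>0$, every solution that starts sufficiently close to $\mathcal T$ in $H^1(\mathbb R/\ell\mathbb Z)$ stays within $\varepsilon$ of $\mathcal T$ for as long as it exists. Otherwise it is **unstable**. For $\beta\neq0$, the set $\mathcal T$ is the orbit of the wave under translations and phase rotations, so this is the usual orbital stability.

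The criterion involves the real number $z_c=e_1/3-2\zeta(L/2)/L$. The standard reduction to Jacobi functions [17] gives, for type A,

$$H=|z_2-z_1|,\quad m=\frac12+\frac{\operatorname{Re}z_2-z_1}{2H},\quad L=\frac{2K(m)}{\sqrt H},\quad z_c=z_1-H\left(\frac{2E(m)}{K(m)}-1\right).$$

For type B, $z_c$ is the mean of $Z$ along $\mathbb R+iL'/2$, so $z_1<z_c<z_2$. For real $z\le z_1$, define

$$\mathcal A(z)=\mathcal A(z_1)+\frac L2\int_z^{z_1}\frac{(w-z_c)\,dw}{\sqrt{-P(w)}}, \tag{13}$$

with $\mathcal A(z_1)=0$ for type A and $\mathcal A(z_1)=\pi$ for type B. We show below that $\mathcal A(0)$ is the area of the most compressed profile:

$$\mathcal A(0)=\int_0^Lu(0,\tau)\,d\tau. \tag{14}$$

**Theorem 2.** *Let $\beta\neq0$. The wave (9) is stable against perturbations of period $L$ if and only if*

$$\mathcal A(0)\ge0. \tag{15}$$

*For $N\geq2$, it is stable against perturbations of period $NL$ if and only if*

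$$z_c\le0,\qquad \mathcal A(0)\le\frac\pi N,\qquad \mathcal A(z_c)\ge\pi-\frac\pi N. \tag{16}$$

*These conditions are also sufficient when $\beta=0$.*

The coefficients $\alpha_n$ do not appear in (15) or (16). The proof occupies the rest of this section.

### B. Floquet exponents

We use the finite-gap theorem of Its and Kotlyarov in the following form (see [18, Ch. 4] and [19, Sec. 2]).

Let $\mathcal P$ be a symmetric sextic. On the curve $y^2=\mathcal P$, let $p$ and $\Omega$ be the Abelian integrals that start at a branch point, have purely imaginary periods, and are singular only at the two infinities $y\sim\pm\lambda^3$, where

$$p=\pm(\lambda+p_0)+o(1),\qquad \Omega=\pm2i\lambda^2+O(1).$$

1. There is a smooth NLSE solution $u$ for which $W=yR[u]$ is a polynomial.
2. At each point with $y\ne0$, its Lax pair has solutions $\Phi_\pm$ with $W\Phi_\pm=\pm y\Phi_\pm$. The functions $|\Phi_\pm|e^{\mp\operatorname{Re}(p\tau+\Omega\xi)}$ are bounded above and away from zero.
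3. If $p_0$ and the periods of $p$ lie in $(2\pi i/L)\mathbb Z$, then $u$ has period $L$ in $\tau$, and $\Phi_\pm$ have multipliers $e^{\pm Lp}$.

In the last case, we call $\mathcal P$ *admissible*. A point with $\operatorname{Re}\lambda\ne0$, $y\neq0$ and $e^{2\ell p}=1$ will be called an *off-axis double point*.

By (12), the Lax pair (3) for the solution (9) is solved by

$$\Psi_\pm=e^{\pm yGx/2}\,e^{i\phi x\sigma_3/2}\,\Phi_\pm(\beta x,t+vx).$$

Where $\operatorname{Re}p=0$, the ratio $|\Psi_+|/|\Psi_-|$ is therefore comparable to $e^{\Gamma x}$, with

$$\Gamma=\operatorname{Re}(2\beta\Omega+yG). \tag{17}$$

For $\mathcal P=P(\lambda^2)$, both integrals are elliptic. With $z=Z(s)$ and $y=-Z'(s)/2$,

$$p=\zeta(s)-\frac{2\zeta(L/2)}{L}\,s,\qquad dp=\frac{z-z_c}{2y}\,dz. \tag{18}$$

Indeed, this function has the required singularity, and by Legendre's relation its periods lie in $(2\pi i/L)\mathbb Z$. Thus $P(\lambda^2)$ is admissible.

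Uniqueness of $d\Omega$, together with the symmetries $\lambda\to-\lambda$ and $\lambda\to\lambda^*$, gives

$$d\Omega=\frac{2i\,q(z)}{\lambda y}\,dz,\qquad q(z)=z^2-\tfrac12e_1z+q_0, \tag{19}$$

with $q_0$ real. The period round $[0,z_1]$ is then both real and imaginary, so it vanishes. Subtracting the exact differential

$$d\left(\frac y\lambda\right)=\left(z^2-\frac{e_1z}2+\frac{e_3}{2z}\right)\frac{dz}{\lambda y}$$

shows that $\oint(q_0-e_3/2z)\,dz/(\lambda y)=0$ on this cycle. In terms of the period (6),

$$q_0=-e_3\chi,\qquad \chi=\frac{d}{db}\log X, \tag{20}$$

where $b$ denotes the common shift $z_j\to z_j+b$. Equations (17)–(20) express the growth rates, found numerically in [9,10], through elliptic integrals at every order.

### C. Counting the double points

For $z=Z(i\sigma)$ with $0<\sigma\le L'/2$, we have

$$\mathcal A(z)=2\pi-iLp(i\sigma). \tag{21}$$

The derivatives of the two sides agree by (18). Their values agree at $z_1$, because Legendre's relation gives $p(iL'/2)=-2\pi i/L$ for type A and $-\pi i/L$ for type B.

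Formula (4) is unchanged when $\zeta$ is replaced by the $L$-periodic function $p(s)$. This function has one pole per period in $|\operatorname{Im}s|\le\gamma$, with residue 1. Hence $\int_0^LQ\,d\tau=2\pi-iLp(2i\gamma)$, which proves (14).

Now define

$$S(z)=\frac{\sinh \ell p}{y}.$$

This is an even elliptic expression in $s$, regular at the half-periods, and so it is an entire function of $z$. Let $\nu$ be the number of its zeros outside $(-\infty,0]$, counted with multiplicity.

**Lemma 2.** *We have*

$$\nu=2N-2-\left\lfloor\frac{N\mathcal A(0)}\pi\right\rfloor\qquad (z_c>0), \tag{22}$$

$$\nu=2\left(N-1-\left\lfloor\frac{N\mathcal A(z_c)}\pi\right\rfloor\right)+\left\lceil\frac{N\mathcal A(0)}\pi\right\rceil-1\qquad (z_c\le0). \tag{23}$$

*Consequently, $\nu=0$ is equivalent to (15) when $N=1$, and to (16) when $N\ge2$.*

*Proof.* Let $r_n=(n+\frac12)\pi/\ell$. Since $p=\lambda+O(1/\lambda)$, on the circles $|\lambda|=r_n$ we have

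$$S=\lambda^{-3}\sinh(\ell\lambda)\,[1+o(1)]. \tag{24}$$

Rouché's theorem, applied to $zS$ and $\sinh(\ell\lambda)/\lambda$, shows that $S$ has $n-1$ zeros in $|z|<r_n^2$ for large $n$.

By (21), the zeros in $[-r_n^2,0]$ are the solutions of $N\mathcal A(z)/\pi\in\mathbb Z$. At the left endpoint, $N\mathcal A/\pi=2N-n-\frac12+o(1)$. The function $\mathcal A$ increases for $z<z_c$ and decreases for $z>z_c$, with a non-degenerate maximum.

If $z_c>0$, the number of such zeros is $\lfloor N\mathcal A(0)/\pi\rfloor-2N+n+1$. If $z_c\le0$, it is

$$\left(\lfloor N\mathcal A(z_c)/\pi\rfloor-2N+n+1\right)+\left(\lfloor N\mathcal A(z_c)/\pi\rfloor-\lceil N\mathcal A(0)/\pi\rceil+1\right).$$

Subtracting from $n-1$ gives (22) and (23).

We now use $\nu\ge0$ at $N=1$. If $z_c>0$, it gives $\mathcal A(0)<\pi$. Then (22) vanishes only when $N=1$ and $\mathcal A(0)\ge0$.

If $z_c\le0$, the wave is of type A, and (13) gives $0<\mathcal A(0)\le\mathcal A(z_c)$. In this case $\nu\ge0$ at $N=1$ forces $\mathcal A(z_c)<\pi$. Thus (23) is a sum of two non-negative integers, and both vanish exactly under (16). For $N=1$ they always vanish. ∎

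### D. The stable case

Suppose that $\nu=0$. For an $\ell$-periodic potential, let $M(\lambda,t)$ be the monodromy matrix of $\Psi_t=U\Psi$ over $[t,t+\ell]$. Then $M_t=[U,M]$. Put $\Delta=\operatorname{tr}M$.

The discriminant $\Delta$ is conserved by Eq. (2). Indeed, $\Delta_x=\int_0^\ell\operatorname{tr}(MU_x)\,dt$. Each term of $U_x$ has the form $\partial_tV_n-[U,V_n]$ with $V_n$ periodic, and contributes $\int_0^\ell\partial_t\operatorname{tr}(MV_n)\,dt=0$. The mass $\int|\psi|^2dt$ and energy $\int(|\psi_t|^2-|\psi|^4)\,dt$ are conserved too, since they are determined by the expansion of $\log\Delta$ [16].

On $\mathcal T$ we have $\Delta=2\cosh\ell p$, and so

$$\tfrac14\Delta^2-1=P(z)S(z)^2 .$$

We claim that every continuous $\ell$-periodic $f$ with this discriminant belongs to $\mathcal T$. Consider

$$Y=\frac{M-\frac12\Delta I}{S},\qquad Y^2=P(z)I.$$

For imaginary $\lambda$, the matrix $M$ lies in $SU(2)$, so $\|Y\|^2=|P|$. All zeros of $S(\lambda^2)$ lie on this axis. Hence $Y$ has no poles and is entire.

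The bound $\|M\|\le Ce^{\ell|\operatorname{Re}\lambda|}$ and (24) show that $Y$ is a polynomial of degree at most three. The two highest powers in $Y_t=[U,Y]$ give

$$\pm Y=\lambda^3\sigma_3+\lambda^2\begin{pmatrix}*&f\\-f^*&*\end{pmatrix}+\cdots .$$

Thus $Y_t=[U,Y]$ is a closed polynomial system for the coefficients of $Y$, and $f$ is smooth. Uniqueness gives $yR[f]=\pm Y$, and Lemma 1 proves the claim.

Suppose now that the wave were unstable. There would be solutions $\psi_j$ whose initial distance from $\mathcal T$ tends to zero, and profiles $f_j=\psi_j(x_j,\cdot)$ at distance at least $\varepsilon$ from $\mathcal T$.

Conservation of mass and energy, with the Gagliardo–Nirenberg inequality, bounds $f_j$ in $H^1$. A subsequence converges to some $f$, uniformly and weakly in $H^1$. The discriminant is conserved and is continuous under uniform convergence, so $f\in\mathcal T$ by the claim.

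The energies of $f_j$ tend to the constant value of the energy on $\mathcal T$, which is the energy of $f$. Therefore $\|f_j'\|_{L^2}\to\|f'\|_{L^2}$, and the convergence is strong in $H^1$. This contradiction proves stability.

### E. The unstable case

The growth rate (17) can vanish at every double point of the wave. The next lemma shows that growth on neighbouring waves is enough for instability.

**Lemma 3.** *Suppose that admissible sextics $\mathcal P_j$ tend to $P(\lambda^2)$. Suppose also that they have off-axis double points $\lambda^{(j)}\to\lambda_0$, with $\operatorname{Re}\lambda_0\ne0$ and growth rates $\Gamma_j\ne0$. Then the wave is unstable.*

*Proof.* Let $\mathcal T_j$ be the set of $\ell$-periodic $f$ for which $W=\sqrt{\mathcal P_j}\,R[f]$ is a polynomial. On the imaginary axis, $W$ is anti-Hermitian and $\|W\|^2=|\mathcal P_j|$. Its coefficients are therefore uniformly bounded, and they solve a polynomial system in $t$. By Lemma 1, every sequence $f_j\in\mathcal T_j$ has a subsequence converging, with all derivatives, to a member of $\mathcal T$.

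We next recall the Darboux transformation. Let $\psi$ be a solution (9) belonging to a symmetric sextic. Let $\Psi\ne0$ solve (3) at an off-axis point $\lambda=\Lambda$, and let $\Pi$ be the orthogonal projection onto $\Psi$. Put

$$T=(\lambda-\Lambda)\Pi+(\lambda+\Lambda^*)(I-\Pi),\qquad \hat\psi=\psi+4(\operatorname{Re}\Lambda)\,\Pi_{12}.$$

The matrices $\hat U=(T_t+TU)T^{-1}$ and $\hat V=(T_x+TV)T^{-1}$ are entire. Their residues vanish because $\Psi$ solves (3) at $\Lambda$, and $(-\Psi_2^*,\Psi_1^*)^{\mathsf T}$ solves it at $-\Lambda^*$.

Expansion at infinity shows that $\hat U=U[\hat\psi]$, so $R[\hat\psi]=TRT^{-1}$. It also shows that $\hat V-\frac12DR[\hat\psi]=O(1/\lambda)$. Hence $\hat V=V[\hat\psi]$, and $\hat\psi$ is a global solution of Eq. (2). Moreover,

$$yR[\hat\psi]=TWT^{-1} \tag{25}$$

is a polynomial if and only if $\Psi$ is an eigenvector of $W(\Lambda)$.

Take the solutions $\psi_j$ associated with $\mathcal P_j$. After passing to a subsequence, $\psi_j(0,\cdot)\to f\in\mathcal T$. The traceless matrix $W[f](\lambda_0)$ is nonzero, because $P(\lambda^2)$ has simple zeros. Choose a nonzero vector that is not an eigenvector of this matrix at $t=0$. Use it as $\Psi(0,0)$ to transform each $\psi_j$ at $\lambda^{(j)}$.

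At a double point, all solutions $\Psi$ have the same multiplier $\pm1$ over $\ell$. The transforms $\hat\psi_j$ are therefore $\ell$-periodic. At $x=0$ they converge to the transform of $f$, which is not in $\mathcal T$ by (25). Thus $\hat\psi_j(0,\cdot)$ stays a fixed distance from $\mathcal T$.

For large $j$, the vector $\Psi$ has nonzero components along both $\Psi_+$ and $\Psi_-$. Since $\Gamma_j\ne0$, one component dominates exponentially as $x\to-\infty$, uniformly in $t$. So $\hat\psi_j$ approaches the transform built from that component alone, which lies in $\mathcal T_j$ by (25). The $t$-derivatives converge too, since $\Pi$ obeys a Riccati equation with bounded coefficients.

We can therefore choose $x_j<0$ such that the distance of $\hat\psi_j(x_j,\cdot)$ from $\mathcal T$ tends to zero. These solutions start arbitrarily close to $\mathcal T$ and move a fixed distance away. ∎

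It remains to find the neighbouring waves.

**Lemma 4.** *If $\beta\ne0$ and $\nu>0$, the hypothesis of Lemma 3 holds.*

*Proof.* Let $z_0\notin(-\infty,0]$ be a zero of $S$.

We may assume that $P(z_c)\ne0$. The only exception is type A with $2E=K$, and this is a limit of waves with the same $L$ and $2E\neq K$. The zero $z_0$ persists for these waves by Hurwitz's theorem, as does the condition $\beta\ne0$, so a diagonal sequence covers the exceptional case. With $P(z_c)\neq0$, the differential $dp$ does not vanish at the branch points. Hence $P(z_0)\ne0$, and $z_0$ gives an off-axis double point.

We use two deformations. A dot denotes differentiation with respect to the deformation parameter at fixed $\lambda$. In each case we apply the following fact: an Abelian integral with no poles and imaginary periods is constant, and it is zero if it is odd in $y$ near the base point.

*Step 1: a common shift.* Replace each $z_j$ by $z_j+b$, for small real $b$. The lattice and the function $p(s)$ do not change, so the sextic stays admissible. The point $z_c$ is also shifted by $b$. The double point moves to $\lambda=\sqrt{z_0+b}$, with $y$ unchanged.

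Along this motion, the derivative of $\Omega$ is

$$F=\dot\Omega+\frac{2iq}{\lambda y}.$$

As a function on the curve, $F$ has imaginary periods and is regular at the branch points and at infinity. Its only poles lie over $\lambda=0$. Since $q_0/P(0)=\chi$ by (20), they coincide with those of $\chi(2iy/\lambda-\Omega)$, which is also regular at infinity. The two expressions are therefore equal. At the double point, put $\omega(b)=\operatorname{Re}\Omega$ and $r(b)=\operatorname{Re}(2iy/\lambda)$. We obtain

$$\omega'=\chi\,(r-\omega). \tag{26}$$

Let $\mathcal E$ be the field of functions of $b$ that are quotients of entire functions of $\sqrt{z_0+b}$ and $\sqrt{z_0^*+b}$. It is closed under differentiation. It contains $r$, $\beta$ and $\operatorname{Re}(yG)$, because $\beta$ and $G$ are Cauchy integrals of $D/y$ over arbitrarily large circles.

Every branch of a member of $\mathcal E$ has a Puiseux expansion at each finite $b$. However, (6) can be continued to $b=-z_3$, where $\tilde m\to1$ and $K$ has a logarithmic singularity. There,

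$$\chi\sim\frac1{(b+z_3)\log(b+z_3)}.$$

Hence $\chi\notin\mathcal E$.

If $\Gamma(b_j)\ne0$ for some sequence $b_j\to0$, we are done. Otherwise $\Gamma=2\beta\omega+\operatorname{Re}(yG)$ vanishes near $b=0$. Since $\beta\ne0$, this gives $\omega\in\mathcal E$. Equation (26) would then put $\chi$ in $\mathcal E$, unless $\omega\equiv r$ and $\omega'\equiv0$.

It follows that $r'=\operatorname{Re}(-iy/\lambda^3)\equiv0$. The argument of $z_0+b$ is therefore constant, which forces $z_0>0$. In turn, $y$ is real and $\omega\equiv r\equiv0$.

In this remaining case $P(z_0)>0$. The function $\operatorname{Re}p$ vanishes at $z_0$ and at the nearest real zero of $P$ to its left. By (18) and Rolle's theorem, $z_c$ lies strictly between them. In particular, $z_c\neq z_0$.

*Step 2: breaking the symmetry $\lambda\to-\lambda$.* For a general symmetric sextic, write $dp=a(\lambda)\,d\lambda/y$. The monic cubic $a$ depends smoothly on the branch points $\lambda_k$, and it satisfies $a(-\lambda^*)^*=-a(\lambda)$. Starting from the shifted wave, solve

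$$\frac{d\lambda_k}{d\epsilon}=-\frac{i\lambda_k}{a(\lambda_k)}.$$

This flow keeps the sextic symmetric. At each branch point, $\dot p$ has the same pole as $i\lambda/y$, and so $\dot p=i\lambda/y$. This function is single-valued and vanishes at infinity. The periods of $p$ and the constant $p_0$ are therefore unchanged, and the sextic stays admissible.

For the following calculation, $P,q,z_j,z_c,z_0$ denote the shifted quantities. At $\epsilon=0$ we have $a=\lambda(z-z_c)$. Since $z_0\ne z_c$, the double point continues smoothly with $p$ fixed. Along it, the derivative of $\Omega$ at $\epsilon=0$ is

$$F=\dot\Omega-\dot p\,\frac{d\Omega}{dp}=\dot\Omega+\frac{4q(z)}{y\,(z-z_c)}.$$

The poles at the branch points cancel, leaving only those over $z=z_c$. Matching these, and using $p$ to remove the resulting poles at infinity, we find

$$F=\frac{4q(z_c)}{P(z_c)}\left(\frac{y}{z-z_c}-p\right).$$

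At the double point, $\operatorname{Re}p=\operatorname{Re}\Omega=0$ and $y$ is real. Thus

$$\frac{d\Gamma}{d\epsilon}\bigg|_{\epsilon=0}=\frac{8\beta y\,q(z_c)}{P(z_c)(z_0-z_c)}+\frac d{d\epsilon}\operatorname{Re}(yG)\bigg|_{\epsilon=0}. \tag{27}$$

The last term belongs to $\mathcal E$. Indeed, the velocity $-i/(z_0-z_c)$ of the double point is independent of $b$, and

$$\dot{\mathcal P}=2i\lambda\sum_{j=1}^3\frac{P(z)}{(z_j-z_c)(z-z_j)}$$

is a polynomial in $\lambda$ and $b$. On the other hand,

$$q(z_c)=z_c^2-\tfrac12e_1z_c-e_3\chi$$

does not belong to $\mathcal E$, and its coefficient in (27) is a nonzero member of $\mathcal E$.

Therefore (27) cannot vanish on any interval about $b=0$. We can choose $b_j\to0$, and then $\epsilon_j\to0$, with $\Gamma\ne0$. ∎

Lemma 2, Sec. III D, and Lemmas 3 and 4 together prove Theorem 2.

## IV. Particular Cases

### A. The one-parameter solutions

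The solutions of [7] correspond to

$$P(z)=(z-1)\left(z^2-z+\tfrac14\kappa^2\right),$$

with $\kappa<1$ for type B and $\kappa=1/k>1$ for type A [3,5]. The generating function (8) becomes

$$\frac1{1-4w}\left(1+\frac{4\kappa^2w^2}{1-4w}\right)^{-1/2}.$$

Binomial expansion gives

$$C_n=4^n\sum_{r=0}^{\lfloor n/2\rfloor}\frac{(-1)^r}{2^{4r}}\binom{2r}r\binom{n-r}r\kappa^{2r}.$$

The constants of [7] are $B=2\beta$, the same $v$, and the phase coefficient $\phi+2\beta$. The extra $2\beta$ arises because the factor $e^{2i\xi}$ is written separately there. This proves the series of [7] at every order.

**Corollary.** *For $\beta\ne0$, every one-parameter wave of type A or B is stable for $N=1$ and unstable for each $N\ge2$.*

*Proof.* Up to a constant phase, the most compressed profile given in [7] is $\kappa J/(1-J)$. Here $J$ is a multiple of $\operatorname{cn}$ or $\operatorname{cd}$, with $|J|<1$ and $J(t+L/2)=-J(t)$. Its area is

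$$\kappa\int_0^L\frac{J^2}{1-J^2}\,dt>0,$$

so (15) holds.

Type B violates (16) because $z_c>0$. For any type-A wave with $c=2E/K-1>0$, the substitution $w=z_1-Hs^2$ in (13) gives

$$\mathcal A(z_c)=2K\int_0^{\sqrt c}\frac{(c-s^2)\,ds}{\sqrt{(1-s^2)^2+4ms^2}}. \tag{28}$$

In the present family, $z_1=1$, $H=1/(2k)$ and $m=(1-k)/2$. The condition $z_c\le0$ means $c\ge2k$. The inequality $E/K\le1-m/2$ gives $c\le(1+k)/2$. Hence $k\le1/3$ and $c\le2/3$.

The radicand in (28) is at least $1-k^2$, and $K<K(\frac12)<1.86$. Therefore

$$\mathcal A(z_c)\le\frac{4Kc^{3/2}}{3\sqrt{1-k^2}}<1.44<\frac\pi2,$$

and (16) fails for every $N\ge2$. ∎

### B. Waves stable over many periods

The additional parameters allow behaviour that the one-parameter family does not show. As $m\to0$, we have $c\to1$, and the integrand in (28) tends to 1 while remaining at most 1. Thus $\mathcal A(z_c)\to\pi$.

Given $N$, choose $m$ so small that $\mathcal A(z_c)>\pi-\pi/N$. Then let $z_1\to0$ with $H$ and $m$ fixed. This makes $z_c<0$ and $\mathcal A(0)\to0$. So for every $N$, an open set of type-A waves is stable against perturbations of period $NL$, whatever the coefficients $\alpha_n$.

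No fixed wave satisfies (16) for all $N$, since $\mathcal A(z_c)<\pi$ whenever $z_c\le0$. This agrees with the instability on the whole line observed in [9].

### C. Instability with zero growth rate

Consider the NLSE itself, for which $G=0$. Take a type-A wave with $2E<K$, so that $z_c>z_1$. For small $z_1$ we have $-\pi<\mathcal A(0)<0$, and (22) gives $\nu=1$ at $N=1$.

On $(z_1,\infty)$, the real function $p$ starts from zero, turns at $z_c$, and crosses zero once more. This locates the single zero $z_0$. Since $d\Omega$ is imaginary on that interval, $\Gamma=0$ at $z_0$. Nevertheless, Theorem 2 shows that the wave is unstable. A test based on the growth rates of its own double points would miss this.

### D. The case with zero even order terms

If all $\alpha_{2n}$ vanish, then $\beta=\phi=0$, and (9) is a travelling wave of the complex mKdV hierarchy. Conditions (15) and (16) still imply stability of $\mathcal T$ against complex perturbations. Lemma 3 gives instability whenever $\operatorname{Re}(yG)\ne0$ at an off-axis double point. Lemma 4 uses $\beta\ne0$, so we do not claim a complete converse in this case.

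## V. Conclusion

We have obtained the three-parameter doubly-periodic solutions of the class I equation, with all higher-order effects contained in the generating function (8). For every such wave that is not a travelling wave, and for every multiple of its period, we have found a necessary and sufficient condition for orbital stability.

The higher-order coefficients determine the period along $x$, the tilt, the phase and the growth rates, but they do not move the stability boundary. At the fundamental period, that boundary is the vanishing of the area of the most compressed profile.

For infinite sums, we have not developed an existence theory for general initial data. The stability statement applies to all solutions for as long as they exist, and the solutions used to prove instability are global.
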